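# Q-sequences and Lech's formula by counting lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hochster and Strahan proved that systems of parameters are Q-sequences in any local ring with a weakly lim Cohen–Macaulay sequence. They also extended Lech's limit formula to monomial ideals with sparse boundary. We prove both theorems directly from the limit definition of multiplicity. The first takes one chain of inequalities. The second is obtained over any commutative ring, with a sharp linear error term. Separately, we combine the same counting lemma with a theorem of Cai, Lee, Ma, Schwede and Tucker to prove the Q-sequence conjecture in general.

## 1. Statements and previous work

Rings are commutative, local rings are Noetherian, and $\lambda$ denotes length. For a sequence $x=x_1,\dots,x_s$ in $R$, put $I=(x)$ and $I^{[t]}=(x_1^t,\dots,x_s^t)$. We assume $s\ge1$, since everything is trivial for the empty sequence. If $\lambda(M/IM)<\infty$, set

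$$e(x;M)=\lim_{n\to\infty}\frac{s!\,\lambda(M/I^nM)}{n^s}.$$

When $R$ is local, $I\ne R$ and $M$ is finitely generated, this is the Hilbert–Samuel multiplicity $e_I(M)$ if $\dim M=s$, and it is $0$ if $\dim M<s$.

### Q-sequences

An *$I$-chain of length $L$ from $J$* is a chain of ideals

$$J=J_0\subseteq J_1\subseteq\dots\subseteq J_L=R,\qquad J_i=J_{i-1}+Ru_i,\quad Iu_i\subseteq J_{i-1}.$$

This is the same as a filtration of $R/J$ whose $L$ factors are quotients of $R/I$. Adjoining monomials in $x$ in order of decreasing degree gives an $I$-chain of length $t^s$ from $I^{[t]}$. The sequence $x$ is a *Q-sequence* if there is no shorter one for any $t\ge1$.

Let $R$ be local of dimension $d$. A sequence of finitely generated $d$-dimensional modules $M_n$ is *weakly lim Cohen–Macaulay* if, for one (equivalently, every) system of parameters $x$,

$$\frac{e(x;M_n)}{\lambda(M_n/IM_n)}\longrightarrow 1. \tag{1}$$

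This condition is usually written $\chi_1(x;M_n)=o(\nu(M_n))$, where $\nu$ is the number of generators. The two forms agree because $\chi_1(x;M)=\lambda(M/IM)-e(x;M)$ by Serre's formula, and $\nu(M)\le\lambda(M/IM)\le\nu(M)\lambda(R/I)$; see [Ma, Lemma 2.4]. The equivalence of "one" and "every" is [Ma, Proposition 2.6], and [HS] includes it in the definition. The appendix gives a short proof of it as well. Every lim Cohen–Macaulay sequence is weakly lim Cohen–Macaulay.

**Theorem A** ([HS, Theorem 3.1]). *If a local ring has a weakly lim Cohen–Macaulay sequence, then every system of parameters is a Q-sequence.*

### Lech's formula

Throughout, $\mathfrak A\subsetneq\mathbb Z[X_1,\dots,X_s]$ denotes a monomial ideal containing a power of $(X)=(X_1,\dots,X_s)$. It acts on $R$-modules through $X_i\mapsto x_i$. Let $N(\mathfrak A)$ be the number of monomials outside $\mathfrak A$. Let $N_0(\mathfrak A)$ be the number of these in which some exponent is $0$.

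**Theorem B.** *Let $R$ be any ring and $M$ any $R$-module with $\lambda(M/IM)<\infty$. Then the limit $e=e(x;M)$ exists, and there is a constant $C$, depending only on $x$ and $M$, such that for every $\mathfrak A$*

$$e\,N(\mathfrak A)\ \le\ \lambda(M/\mathfrak AM)\ \le\ e\,N(\mathfrak A)+C\,N_0(\mathfrak A).$$

*In particular, $\lambda(M/\mathfrak A_tM)/N(\mathfrak A_t)\to e$ for every directed family with $N_0(\mathfrak A_t)/N(\mathfrak A_t)\to0$.*

For finitely generated modules over local rings, the last sentence is [HS, Theorem 4.5], in both cases $\dim M=s$ and $\dim M<s$.

### Previous work

Hochster and Huneke [HH] introduced Q-sequences. They conjectured that every system of parameters is one, and proved this in equal characteristic and in dimension at most two. Strahan [St] proved further cases. In [HS] the conjecture is listed as open, even in dimension three.

Lech [L1] proved the limit formula for $\mathfrak A=(X_1^{t_1},\dots,X_s^{t_s})$. In [L2, Theorems 1 and 2] he generalized both that formula and Samuel's inequality $e\le\lambda(R/I)$. As I recall, those results also concern monomials in parameters, but I could check only the opening of that paper. I claim no priority for the lower bound or the limit statement in Theorem B.

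The only proofs I know of the two Hochster–Strahan theorems in full are those in [HS].

### What is new

- **The proof of Theorem A.** The proof in [HS] uses Lemma 1(a) below and two outside results: Lech's limit formula, and the Hochster–Huneke theorem that normalized quasilengths converge to their infimum. Ours needs neither, and it treats each $t$ directly.
- **The proof of Theorem B.** For the lower bound, [HS] uses Koszul Euler characteristics and Serre's theorems $\chi=e$ and $\chi_1\ge0$. For the upper bound, it uses a tiling by full and partial boxes, the classical Lech formula, and a double limit. Our proof uses none of these and cites no result. The classical formula becomes a corollary. The linear error term and the removal of the Noetherian hypotheses go beyond [HS].
- **The full conjecture.** Section 4 proves that every system of parameters of every local ring is a Q-sequence. That section relies on a deep theorem, and it is not used for Theorems A and B.

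Two devices are kept from [HS], and both are proved here. One is Lemma 1(a), whose idea goes back to [HH]. The other is the auxiliary module $P$ in Section 3. Filtering along a monomial order is the classical technique of Macaulay.

## 2. Proof of Theorem A

**Lemma 1.** *Let $M$ be any module over a ring $R$, and let $I,J$ be ideals.*

*(a) If there is an $I$-chain of length $L$ from $J$, then $\lambda(M/JM)\le L\,\lambda(M/IM)$.*

*(b) If $J$ is generated by $s$ elements, then $\lambda(M/J^nM)\le\binom{n+s-1}{s}\lambda(M/JM)$.*

*Proof.* (a) Multiplication by $u_i$ maps $M/IM$ onto $J_iM/J_{i-1}M$. Add the lengths.

(b) Adjoin to $J^n$ the $\binom{n+s-1}{s}$ monomials of degree less than $n$ in the generators of $J$, in order of decreasing degree. This is a $J$-chain, so (a) applies. ∎

*Proof of Theorem A.* Let $x_1,\dots,x_d$ be a system of parameters, and take an $I$-chain of length $L$ from $J=I^{[t]}$. The ideal $J$ has $d$ generators and lies in $I^t$. For every finitely generated $M$, Lemma 1 therefore gives

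$$\lambda(M/I^{tk}M)\le\lambda(M/J^kM)\le\binom{k+d-1}{d}\,L\,\lambda(M/IM).$$

Multiply by $d!/k^d$ and let $k\to\infty$ to get

$$t^d\,e(x;M)\le L\,\lambda(M/IM).$$

Taking $M=M_n$ and using (1) gives $t^d\le L$. ∎

Along any ring map $R\to D$, an $I$-chain from $J$ extends to an $ID$-chain from $JD$ of the same length. So $x$ is a Q-sequence whenever its image in $D$ is one. This also gives [HS, Corollary 3.2].

## 3. Proof of Theorem B

Write $E=\{a\in\mathbb N^s: X^a\notin\mathfrak A\}$, $N=N(\mathfrak A)=\#E$ and $N_0=N_0(\mathfrak A)$. Choose $r$ with $(X)^r\subseteq\mathfrak A$.

**Step 1: the multiplicity is the minimum of a monotone function.** Order $\mathbb N^s$ by total degree, breaking ties lexicographically. This order $\prec$ lists $\mathbb N^s$ as a sequence and is preserved by translation. Put

$$F_a=\sum_{b\succeq a}x^bM,\qquad F_a^+=\sum_{b\succ a}x^bM,\qquad \ell(a)=\lambda(F_a/F_a^+).$$

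The $F_a$ form a descending filtration of $M$ in which $F_a^+$ is the term after $F_a$. If $a$ is the first exponent of degree $n$, then $F_a=I^nM$.

Since $F_a=x^aM+F_a^+$ for all $a$, multiplication by $x^c$ maps $F_a/F_a^+$ onto $F_{a+c}/F_{a+c}^+$. Hence

$$\ell(a+c)\le\ell(a)\le\ell(0)=\lambda(M/IM)\qquad(a,c\in\mathbb N^s).$$

Let $m$ be the least value of $\ell$, and choose $k$ with $\ell(k,\dots,k)=m$. Then $\ell(a)=m$ whenever $\min_i a_i\ge k$.

For each $j\ge0$, at most $N_0$ points of $E$ have $\min_i a_i=j$. Indeed, subtracting $(j,\dots,j)$ sends them injectively to points of $E$ with a zero coordinate. So $\ell=m$ at all but at most $kN_0$ points of $E$. With $C=k\,\ell(0)$, which does not depend on $\mathfrak A$, we get

$$mN\le\sum_{a\in E}\ell(a)\le mN+CN_0. \tag{2}$$

For $\mathfrak A=(X)^n$ the sum equals $\lambda(M/I^nM)$, while $N=\binom{n+s-1}{s}$ and $N_0\le sn^{s-1}$. Thus the limit $e$ exists and equals $m$.

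**Step 2: the upper bound.** The images of the $F_a$ filter $M/\mathfrak AM$, and they reach $0$ because $I^rM\subseteq\mathfrak AM$. The factor at $a$ has length at most $\ell(a)$. It vanishes if $a\notin E$, since then $x^aM\subseteq\mathfrak AM$. By (2),

$$\lambda(M/\mathfrak AM)\le\sum_{a\in E}\ell(a)\le eN+CN_0.$$

**Step 3: the lower bound.** Consider the $R[X]$-module $P=M[X]/\mathfrak AM[X]$ and the ideal $J=(X_1-x_1,\dots,X_s-x_s)$. As $R$-modules,

$$P\cong M^{\oplus N}\qquad\text{and}\qquad P/JP\cong M/\mathfrak AM.$$

Since $(X)^rP=0$, quotients of $P$ have the same length over $R[X]$ as over $R$. Since also $J\subseteq IR[X]+(X)$, we have $J^{n+r}P\subseteq I^nP$. Lemma 1(b) now gives

$$N\,\lambda(M/I^nM)=\lambda(P/I^nP)\le\lambda(P/J^{n+r}P)\le\binom{n+r+s-1}{s}\lambda(M/\mathfrak AM).$$

Multiply by $s!/n^s$ and let $n\to\infty$ to get $eN\le\lambda(M/\mathfrak AM)$. ∎

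**Remark.** The order of the error term cannot be improved, as a variant of [HS, Example 5.1] shows. Take $R=K[[x_1,\dots,x_s]]$ with $K$ a field, and $M=R\oplus R/(x_1\cdots x_s)$. Then $e=1$ and $\lambda(M/\mathfrak AM)=N+N_0$ for every $\mathfrak A$.

This completes the proofs of both theorems of [HS].

## 4. A complement: the Q-sequence conjecture

The proof of Lemma 1(a) uses only that length is nonnegative and additive. It therefore applies to Faltings' normalized length. We use the following result.

**Theorem** (Cai–Lee–Ma–Schwede–Tucker [CLMST]). *Let $(D,\mathfrak n)$ be a complete local domain of mixed characteristic with perfect residue field. There are a $D$-algebra $S$ and a function $\lambda_\infty$ with values in $[0,\infty]$, defined on $S$-modules killed by a power of $\mathfrak n$, such that:*

1. *$\lambda_\infty$ is additive on short exact sequences;*
2. *$\lambda_\infty(S/JS)=e_J(D)$ for every ideal $J$ generated by a system of parameters of $D$.*

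Here $S=(D\otimes_AA_\infty)_{\mathrm{perfd}}$ for a Noether–Cohen normalization $A\subseteq D$, and $\lambda_\infty$ is the normalized length of [CLMST, §2.2]. The number $\lambda_\infty(S/JS)$ is, by definition, their perfectoid Hilbert–Kunz multiplicity of $J$. Its equality with $e_J(D)$ for parameter ideals is proved there, and is stated in their introduction directly after Theorem F.

**Theorem C.** *Every system of parameters of a local ring is a Q-sequence.*

*Proof.* Let $x_1,\dots,x_d$ be a system of parameters of $(R,\mathfrak m)$. Choose a flat local extension $R'$ that is complete, has maximal ideal $\mathfrak mR'$, and has algebraically closed residue field [EGA, $0_{\mathrm{III}}$, 10.3.1]. Let $D$ be a $d$-dimensional quotient of $R'$ by a minimal prime. The image of $x$ is a system of parameters of $D$. By the last paragraph of Section 2, we may replace $R$ by $D$.

If $D$ contains a field, the assertion is [HH, Theorem 4.7]. Otherwise $D$ has mixed characteristic, and we take $S$ and $\lambda_\infty$ as above. Given an $I$-chain of length $L$ from $J=I^{[t]}$, multiplication by $u_i$ is an $S$-linear surjection $S/IS\to J_iS/J_{i-1}S$. Since $J\subseteq I^t$, and both $I$ and $J$ are parameter ideals,

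$$t^d\,e_I(D)=e_{I^t}(D)\le e_J(D)=\lambda_\infty(S/JS)\le L\,\lambda_\infty(S/IS)=L\,e_I(D).$$

As $0<e_I(D)<\infty$, we conclude that $L\ge t^d$. ∎

## Appendix: condition (1) is independent of the parameters

This is [Ma, Proposition 2.6], proved there by a Koszul homology computation. We give a shorter proof. It uses the textbook identity

$$e(w,uv;M)=e(w,u;M)+e(w,v;M),$$

valid when $w=w_1,\dots,w_{d-1}$ and both $(w,u)$ and $(w,v)$ are systems of parameters [No, Chapter 7].

Let $M$ be finitely generated over $(R,\mathfrak m)$. For a system of parameters $y$, put $\delta(y)=\lambda(M/(y)M)-e(y;M)$. This is nonnegative by Theorem B. Condition (1) says that $\delta(x)$, computed for $M_n$, is $o(\nu(M_n))$. So it suffices to show that any two systems $x,y$ satisfy $\delta(x)\le c\,\delta(y)$ with $c$ independent of $M$.

Any two systems are joined by finitely many replacements of a single element. To see this, choose $z\in\mathfrak m$ outside the minimal primes of $(x_1,\dots,x_{d-1})$ and of $(y_1,\dots,y_{d-1})$. Replace both $x_d$ and $y_d$ by $z$, and use induction on $d$ in $R/(z)$.

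We may therefore assume $x=(w,u)$ and $y=(w,z)$. Choose $c\ge1$ and $v\in\mathfrak m$ with $z^c\equiv uv \pmod{(w)}$. Then $(w,v)$ is a system of parameters. Put $M'=M/(w)M$. Theorem B, and Lemma 1(b) applied to the module $uM'$, give for every $k\ge1$

$$k\,e(w,v;M)\le\lambda(M'/v^kM')\le\lambda(M'/uv^kM')\le\lambda(M'/uM')+k\,\lambda(uM'/uvM').$$

Dividing by $k$ and letting $k\to\infty$ shows that

$$\delta(w,uv)-\delta(w,u)=\lambda(uM'/uvM')-e(w,v;M)\ge0.$$

Finally, $\lambda(M'/z^cM')\le c\,\lambda(M'/zM')$ and $e(w,z^c;M)=c\,e(w,z;M)$. Hence

$$\delta(w,u)\le\delta(w,uv)=\delta(w,z^c)\le c\,\delta(w,z).\qquad∎$$
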